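\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{times,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\FL}{{\mathcal F_L^2}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dbar}{\overline{\partial}}

\title[Large deviations for inhomogeneous random zero sets]{A short proof of large deviations for inhomogeneous random zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the large deviations theorem of Buckley, Massaneda and Ortega-Cerd\`a for the zeroes of Gaussian entire functions built from a Fock space with doubling Laplacian. The proof uses the size of the reproducing kernel only on the diagonal, and it treats orthonormal bases and frames at the same time. We also show that for both constructions the logarithm of the hole probability is comparable to $-L^2$, where $L$ is the intensity, whatever the doubling measure.
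\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the precision with which the zeroes of a random entire function can follow a prescribed measure $\mu$ on the plane. The natural benchmark is the Poisson process of intensity $L\mu$, which leaves a set $U$ empty with probability $e^{-L\mu(U)}$. Buckley, Massaneda and Ortega-Cerd\`a \cite{BMO} constructed random zero sets for which such macroscopic errors have probability at most $e^{-cL^2}$. Our aim is to give a simpler proof of their theorem. We first describe the setting.

\begin{defn}
A non-zero, locally finite Borel measure $\mu$ on $\C$ is \textit{doubling} if
\[
C_\mu=\sup_{z\in\C,\ r>0}\frac{\mu(D(z,2r))}{\mu(D(z,r))}<\infty .
\]
\end{defn}

Fix a doubling measure $\mu$ and a subharmonic function $\phi$ with $\Delta\phi=\mu$. For real $L>0$ define $\rho_L(z)$ by $L\mu(D(z,\rho_L(z)))=1$. Writing $m$ for area measure, let $\FL$ be the Hilbert space of entire functions with
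\[
\|f\|_L^2=\int_\C|f(z)|^2e^{-2L\phi(z)}\frac{dm(z)}{\rho_L(z)^2}<\infty,
\]
and let $\K_L$ be its reproducing kernel.

\begin{defn}
A sequence $(x_n)_n$ in $\FL$ is a \textit{frame} with bounds $0<A\le B$ if
\[
A\|f\|_L^2\le\sum_n|\langle f,x_n\rangle|^2\le B\|f\|_L^2,\qquad f\in\FL.
\]
\end{defn}

For each $L\ge1$ take a frame $(x_n^L)_n$ in $\FL$, with bounds $A,B$ independent of $L$, and form the Gaussian analytic function (GAF)
\begin{equation}\label{gaf}
F_L(z)=\sum_n a_nx_n^L(z).
\end{equation}
Here the $a_n$ are independent with law $\mathcal N_\C(0,1)$, that is, with density $\pi^{-1}e^{-|z|^2}$. Two cases are considered in \cite{BMO}: orthonormal bases, and normalised reproducing kernels along sampling sequences whose sampling constants are uniform in $L$ (see \cite[Section~2.2]{BMO}). Let $n_L$ be the counting measure of the zeroes of $F_L$. For a smooth, real-valued, compactly supported function $\psi$ put
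\[
n(\psi,L)=\frac1L\int\psi\,dn_L .
\]

The first statement identifies the limit of these random variables. It comprises Theorems~1 and~3(a) of \cite{BMO}.

\begin{thm}\label{mean}
Let $\psi$ be smooth, real-valued and compactly supported.

\noindent (a) With a constant $C$ that depends only on $C_\mu$ and the frame bounds,
\[
\left|\E[n(\psi,L)]-\frac1{2\pi}\int\psi\,d\mu\right|\le\frac CL\int_\C|\Delta\psi|\,dm .
\]

\noindent (b) Almost surely $n(\psi,L)\to\frac1{2\pi}\int\psi\,d\mu$ as $L\to\infty$ through the integers.
\end{thm}

The main result is the large deviations estimate.

\begin{thm}\label{large}
Let $\psi$ be smooth, real-valued and compactly supported, and let $\delta>0$. There is $c>0$, depending only on $\delta$, $\psi$ and $\mu$, such that for all large $L$
\[
\Pro\left[\Big|n(\psi,L)-\frac1{2\pi}\int\psi\,d\mu\Big|>\delta\right]\le e^{-cL^2}.
\]
\end{thm}

When $\int\psi\,d\mu\ne0$, replacing $\delta$ by $\frac{\delta}{2\pi}|\int\psi\,d\mu|$ gives the estimate for the relative error stated in \cite[Theorem~3(b)]{BMO}. It is proved there for frames of reproducing kernels, and the case of orthonormal bases is left open \cite[Section~6]{BMO}. One can pass from smooth functions to sets in the usual way.

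\begin{cor}\label{sets}
Let $U$ be a non-empty bounded open set with $\mu(\partial U)=0$.

\noindent (a) $\E[\frac1Ln_L(U)]\to\frac1{2\pi}\mu(U)$ as $L\to\infty$.

\noindent (b) For $\delta>0$ there is $c>0$, depending only on $\delta$, $U$ and $\mu$, such that for all large $L$
\[
\Pro\left[\Big|\frac{2\pi\,n_L(U)}{L\mu(U)}-1\Big|>\delta\right]\le e^{-cL^2}.
\]
\end{cor}

\begin{rem}
The condition $\mu(\partial U)=0$ does not appear in the statement of \cite[Corollary~4]{BMO}, but it is used in the proof. It cannot be omitted, as we explain at the end of Section~\ref{seclarge}.
\end{rem}

Our last result gives the order of the hole probability.

\begin{thm}\label{hole}
Let $U$ be a non-empty bounded open set. There are $c,C>0$, depending only on $U$ and $\mu$, such that for all large $L$
\[
e^{-CL^2}\le\Pro[n_L(U)=0]\le e^{-cL^2}.
\]
\end{thm}

This contains Theorems~6 and~7 of \cite{BMO}. That paper has no general lower bound for bases. For frames of kernels it has the lower bound $e^{-CL^\tau}$ with some $\tau\ge2$, and reaches $\tau=2$ under an extra hypothesis on the decay of $\K_L$. The variance asymptotics and the central limit theorem of \cite{BMO} are separate results, which we neither use nor reprove.

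For $\phi(z)=|z|^2/2$ estimates of this type go back to Sodin and Tsirelson \cite{ST}. Their GAF has independent Taylor coefficients, and by Cauchy's inequalities it can be small on a disc only if many of these coefficients are small. Shiffman, Zelditch and Zrebiec \cite{SZZ} treated positive line bundles over compact manifolds, where no explicit basis is available. They replaced the coefficients by the values on a fine lattice, which are almost independent because the kernel decays away from the diagonal. The proof in \cite{BMO} follows this route, and rests on the off-diagonal estimates of Christ \cite{Ch} and of Marzo and Ortega-Cerd\`a \cite{MO}. Drewitz, Liu and Marinescu \cite{DLM1,DLM2} extended the results of \cite{SZZ} to smooth, positively curved metrics over non-compact manifolds. In \cite{DLM2} they allow orthonormal bases of infinite dimensional spaces, and note that the lower bound for the hole probability is unclear in that generality.

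We keep from \cite{SZZ,BMO} the reduction to an $L^1$ estimate for $\log|F_L|-L\phi$, but we return to Taylor coefficients. The point is that they need not be even approximately independent. Fix one function $g\in\mathcal F_1^2$ that vanishes at $z_0$. The products
\[
g(z)^j\,\K_{L-j}(z,z_0),\qquad 0\le j\le L/2,
\]
belong to $\FL$ and vanish to increasing orders at $z_0$, and their leading coefficients involve the kernel only on the diagonal. Each of them moves one Taylor coefficient of $F_L$ without disturbing the earlier ones, and this is enough. No off-diagonal estimate, separated sequence or covariance matrix is needed. The $L^1$ estimate then follows from the sub-mean value inequality, without Green or Poisson kernels.

Several of the devices we use are familiar elsewhere. Multiplying functions in order to bound extremal leading coefficients is the basic step in the theory of Chebyshev constants (see \cite{WN} for line bundles). Successive conditioning and \v Sid\'ak's inequality are standard tools for Gaussian small ball probabilities \cite{LS}. Producing a hole by making one zero-free function dominate is the strategy of \cite{ST,SZZ,BMO}.

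Section~\ref{secprelim} collects the preliminaries, and Section~\ref{secmean} proves Theorem~\ref{mean}. Theorem~\ref{large} and Corollary~\ref{sets} are proved in Section~\ref{seclarge}, and Theorem~\ref{hole} in Section~\ref{sechole}. For completeness, the Appendix derives the known diagonal estimate for $\K_L$ from H\"ormander's theorem.

We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on $C_\mu$, $A$ and $B$, and $X\simeq Y$ when the reverse inequality holds too. The threshold implied by ``large $L$'' may depend on all the fixed data.

\section{Doubling Measures, Kernels and Frames}\label{secprelim}

\subsection{Doubling measures}
Every disc has positive measure. If $|w-z|=2r$ then $D(w,r)\subset D(z,3r)\setminus D(z,r)$ and $D(z,r)\subset D(w,4r)$, so
\[
\mu(D(z,3r))\ge(1+C_\mu^{-2})\,\mu(D(z,r)).
\]
Iterating this and the doubling inequality, we find $\gamma>0$ depending only on $C_\mu$ such that
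\begin{equation}\label{growth}
s^\gamma\lesssim\frac{\mu(D(z,sr))}{\mu(D(z,r))}\lesssim s^{1/\gamma},\qquad s\ge1.
\end{equation}
Taking $r=\rho_L(z)$ and $sr=\rho_t(z)$ gives
\begin{equation}\label{rho}
1\le\frac{\rho_t(z)}{\rho_L(z)}\lesssim\Big(\frac Lt\Big)^{1/\gamma},\qquad 0<t\le L.
\end{equation}
Inclusion of discs also gives $|\rho_L(z)-\rho_L(w)|\le|z-w|$.

Any other potential of $\mu$ has the form $\phi+\re H$ with $H$ entire. Multiplication by $e^{LH}$ is a unitary map between the corresponding spaces, and it preserves zeroes. We may therefore fix one $\phi$ for each $\mu$, and regard dependence on $\phi$ as dependence on $\mu$.

\subsection{The kernel on the diagonal}
The following estimate of Marco, Massaneda and Ortega-Cerd\`a is all that we need to know about $\K_L$. A proof is given in the Appendix.

\begin{prop}[{\cite[Lemma 21]{MMO}}]\label{diag}
We have $\K_L(z,z)\simeq e^{2L\phi(z)}$ for all $z\in\C$ and $L>0$, with constants depending only on $C_\mu$.
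\end{prop}

Thus every $f\in\FL$ satisfies $|f|\lesssim\|f\|_Le^{L\phi}$, and the normalised kernel $k_{L,\zeta}=\K_L(\cdot,\zeta)/\K_L(\zeta,\zeta)^{1/2}$ satisfies
\begin{equation}\label{peak}
\|k_{L,\zeta}\|_L=1,\qquad k_{L,\zeta}(\zeta)\simeq e^{L\phi(\zeta)}.
\end{equation}
The function $\phi$ is continuous, being the uniform limit of $\frac1{2L}\log\K_L(z,z)$. Finally,
\[
\dim\mathcal F_1^2=\int_\C\K_1(z,z)e^{-2\phi(z)}\frac{dm(z)}{\rho_1(z)^2}\gtrsim\int_\C\frac{dm(z)}{(\rho_1(0)+|z|)^2}=\infty,
\]
so for each point of $\C$ some non-zero element of $\mathcal F_1^2$ vanishes at that point.

\subsection{Frames}
Applying the frame inequality to $\K_L(\cdot,z)$ we get
\begin{equation}\label{var}
\E|F_L(z)|^2=\sum_n|x_n^L(z)|^2\simeq\K_L(z,z)\simeq e^{2L\phi(z)}.
\end{equation}
This sum is locally bounded, hence locally uniformly convergent by the sub-mean value inequality. So \eqref{gaf} is almost surely entire \cite[Lemma~2.2.3]{HKPV}. Apart from \eqref{var}, the frame enters only through the next lemma, a standard Gaussian decomposition.

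\begin{lemma}\label{split}
For every non-zero $h\in\FL$ we can write
\[
F_L=\sigma ah+G,
\]
where $\sigma\ge\sqrt A/\|h\|_L$ is a constant, $a$ has law $\mathcal N_\C(0,1)$, and $G$ is a GAF independent of $a$.
\end{lemma}

\begin{proof}
By the frame expansion \cite[Chapter~5]{Chr}, $h=\sum_nc_nx_n^L$ with $\sum_n|c_n|^2\le\|h\|_L^2/A$. Put $\sigma=(\sum_n|c_n|^2)^{-1/2}$ and $a=\sigma\sum_n\overline{c_n}a_n$. Then $\E[F_L(z)\overline a]=\sigma h(z)$, so $G=F_L-\sigma ah$ is uncorrelated with $a$. Since $G$ and $a$ are jointly complex Gaussian, they are independent.
\end{proof}

\section{Proof of Theorem~\ref{mean}}\label{secmean}

From now on we write
\[
u_L=\log|F_L|-L\phi .
\]
Since $\Delta u_L=2\pi n_L-L\mu$ as distributions, the error that we wish to estimate is
\begin{equation}\label{green}
Y_L(\psi):=n(\psi,L)-\frac1{2\pi}\int\psi\,d\mu=\frac1{2\pi L}\int_\C u_L\,\Delta\psi\,dm .
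\end{equation}

\begin{proof}[Proof of Theorem~\ref{mean}]
We argue as in \cite{SZ}. By \eqref{var}, $u_L(z)$ has the law of $\log|a|$ plus a bounded constant, where $a$ is $\mathcal N_\C(0,1)$. Hence $\E[u_L(z)^2]\lesssim1$, and Minkowski's inequality in \eqref{green} gives
\begin{equation}\label{second}
\E[Y_L(\psi)^2]^{1/2}\lesssim\frac1L\int_\C|\Delta\psi|\,dm .
\end{equation}
This implies (a). It also shows that $\sum_{L=1}^\infty Y_L(\psi)^2$ has finite mean, which implies (b).
\end{proof}

\section{Large deviations}\label{seclarge}

In view of \eqref{green}, Theorem~\ref{large} will follow from the next lemma.

\begin{lemma}\label{key}
Let $S$ be a closed square and let $\delta>0$. There is $c=c(\delta,S,\mu)>0$ such that for all large $L$
\[
\Pro\left[\int_S|u_L|\,dm>\delta L\right]\le e^{-cL^2}.
\]
\end{lemma}

We first show that $F_L$ is very unlikely to be small on the whole of a disc.

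\begin{lemma}\label{small}
Let $z_0\in\C$ and $r,\epsilon>0$. There is $c=c(z_0,r,\epsilon,\mu)>0$ such that for all large $L$
\[
\Pro\left[\max_{|z-z_0|\le r}|F_L(z)|\le e^{L\phi(z_0)-\epsilon L}\right]\le e^{-cL^2}.
\]
\end{lemma}

\begin{proof}
Choose a non-zero $g\in\mathcal F_1^2$ that vanishes at $z_0$, say to order $q\ge1$. After multiplying $g$ by a small complex constant we have $|g|\le e^\phi$ on $\C$ and
\[
g(z_0+rw)=e^{\phi(z_0)-b}\,w^q+O(w^{q+1})
\]
for some $b\ge\epsilon$. None of this depends on $L$. Let $N=\lfloor\epsilon L/(2b)\rfloor\le L/2$ and define
\[
h_j=g^j\,k_{L-j,z_0},\qquad j=0,\dots,N.
\]
By \eqref{rho} we have $\rho_{L-j}\simeq\rho_L$, so
\[
\|h_j\|_L^2\le\int_\C|k_{L-j,z_0}|^2e^{-2(L-j)\phi}\frac{dm}{\rho_L^2}\lesssim1 .
\]
For entire $f$, let $T_j(f)$ be the coefficient of $w^{qj}$ in the Taylor series of $f(z_0+rw)$. Then $T_i(h_j)=0$ for $i<j$, while \eqref{peak} gives
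\[
|T_j(h_j)|\simeq e^{L\phi(z_0)-bj}\ge e^{L\phi(z_0)-\epsilon L/2}.
\]

By Cauchy's inequalities, the event in the statement is contained in each of the events
\[
\mathcal E_j=\big\{|T_j(F_L)|\le e^{L\phi(z_0)-\epsilon L}\big\}.
\]
Fix $j\le N$ and write $F_L=\sigma ah_j+G$ as in Lemma~\ref{split}, so that $\sigma\gtrsim1$. For $i<j$ we have $T_i(F_L)=T_i(G)$, so $\mathcal E_0,\dots,\mathcal E_{j-1}$ are determined by $G$. Given $G$, the event $\mathcal E_j$ confines $a$ to a disc of radius
\[
\frac{e^{L\phi(z_0)-\epsilon L}}{\sigma|T_j(h_j)|}\lesssim e^{-\epsilon L/2}.
\]
As $a$ is independent of $G$ and has density at most $1/\pi$, we get $\Pro[\mathcal E_j\mid G]\le Ce^{-\epsilon L}$, with $C$ independent of $j$ and $L$. Hence
\[
\Pro[\mathcal E_0\cap\dots\cap\mathcal E_j]\le Ce^{-\epsilon L}\,\Pro[\mathcal E_0\cap\dots\cap\mathcal E_{j-1}].
\]
For large $L$ we conclude that $\Pro[\mathcal E_0\cap\dots\cap\mathcal E_N]\le(e^{-\epsilon L/2})^{N+1}\le e^{-\epsilon^2L^2/(4b)}$.
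\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Put $\epsilon=\delta/(36\pi m(S))$. Divide $S$ into equal squares of side $r$, where $r$ is so small that $|\phi(z)-\phi(z_0)|\le\epsilon$ whenever $z_0\in S$ and $|z-z_0|\le3r$. The subdivision does not depend on $L$. It therefore suffices to show, for each small square $Q$, that
\begin{equation}\label{local}
\int_Q|u_L|\,dm\le36\pi\epsilon L\,m(Q)
\end{equation}
off an event of probability at most $e^{-cL^2}$. Let $z_0$ be the centre of $Q$ and let $D=D(z_0,3r)$.

Denote by $V$ the average of $u_L^+=\max(u_L,0)$ over $D$, and let $p=\lceil L\rceil$. Since $\E|a|^{2p}=p!$ for a standard complex Gaussian $a$, Jensen's inequality and \eqref{var} give
\[
\E\,e^{2pV}\le\sup_{z\in D}\E\,e^{2pu_L^+(z)}\le1+\sup_{z\in D}\E\big|F_L(z)e^{-L\phi(z)}\big|^{2p}\le(Cp)^p .
\]
By Markov's inequality, $\Pro[V>\epsilon L]\le(Cp\,e^{-2\epsilon L})^p\le e^{-\epsilon L^2}$ for large $L$.

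Discard this event and the event of Lemma~\ref{small}. Then $V\le\epsilon L$, and there is a point $\zeta$ with $|\zeta-z_0|\le r$ and $\log|F_L(\zeta)|\ge L\phi(z_0)-\epsilon L$. The disc $D'=D(\zeta,2r)$ satisfies $Q\subset D'\subset D$, and the sub-mean value inequality for $\log|F_L|$ gives
\[
\frac1{m(D')}\int_{D'}u_L\,dm\ge\log|F_L(\zeta)|-L\phi(z_0)-\epsilon L\ge-2\epsilon L .
\]
Since $|u_L|=2u_L^+-u_L$, it follows that
\[
\int_Q|u_L|\,dm\le2\int_{D'}u_L^+\,dm-\int_{D'}u_L\,dm\le4\epsilon L\,m(D).
\]
This is \eqref{local}, because $m(D)=9\pi m(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
We may assume that $\psi\not\equiv0$. Let $S$ be a closed square containing its support. By \eqref{green},
\[
|Y_L(\psi)|\le\frac{\|\Delta\psi\|_\infty}{2\pi L}\int_S|u_L|\,dm .
\]
Now apply Lemma~\ref{key} with $2\pi\delta/\|\Delta\psi\|_\infty$ in place of $\delta$.
\end{proof}

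\begin{proof}[Proof of Corollary~\ref{sets}]
Let $\eta>0$. Since $\mu(\partial U)=0$, there are smooth compactly supported functions $\psi_1\le\chi_U\le\psi_2$ with $\int(\psi_2-\psi_1)\,d\mu\le2\pi\eta$. Then
\[
\Big|\frac1Ln_L(U)-\frac1{2\pi}\mu(U)\Big|\le\eta+|Y_L(\psi_1)|+|Y_L(\psi_2)| .
\]
Part (a) follows from \eqref{second}, since $\eta$ is arbitrary. For (b), take $\eta=\delta\mu(U)/(6\pi)$ and use Theorem~\ref{large} to bound $\Pro[|Y_L(\psi_i)|>\eta]$ for $i=1,2$.
\end{proof}

\begin{rem}
Doubling measures can be singular. For such a $\mu$ take a compact set $E$ with $m(E)=0<\mu(E)$, a disc $D\supset E$ with $\mu(\partial D)=0$, and $U=D\setminus E$. By the Edelman--Kostlan formula \cite[Section~2.4]{HKPV}, the measure $\E[n_L]=\frac1{4\pi}\Delta\log\E|F_L|^2$ has a smooth density. So $\E[\frac1Ln_L(U)]=\E[\frac1Ln_L(D)]$ tends to $\frac1{2\pi}\mu(D)$, which is larger than $\frac1{2\pi}\mu(U)$. Thus the corollary needs a condition on $\partial U$.
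\end{rem}

\section{Proof of Theorem~\ref{hole}}\label{sechole}

Fix $R$ with $U\subset D(0,R)$, and put $M=1+\max_{|z|\le4R}|\phi(z)|$. For the lower bound we need a unit vector of $\FL$ that is not too small anywhere on $D(0,R)$. In \cite[Section~7]{BMO} one is obtained as a power of a kernel. Here we divide a kernel by its zeroes.

\begin{lemma}\label{zerofree}
For all large $L$ there is $h_L\in\FL$ with $\|h_L\|_L=1$ and $|h_L|\ge e^{-8ML}$ on $D(0,R)$.
\end{lemma}

\begin{proof}
Let $k=k_{L,0}$. By Proposition~\ref{diag}, for large $L$ we have $k(0)\ge e^{-ML}$ and $|k(z)|\le e^{ML}$ when $|z|\le4R$. Define
\[
h(z)=k(z)\prod_\lambda\frac{2R}{z-\lambda},
\]
where $\lambda$ runs over the zeroes of $k$ in $D(0,2R)$, with multiplicity. Then $|h(0)|\ge k(0)$, and $|h(z)|\le|k(z)|$ for $|z|\ge4R$. By the maximum principle $|h|\le e^{ML}$ on $D(0,4R)$. Hence
\[
\|h\|_L^2\le1+e^{4ML}\int_{D(0,4R)}\frac{dm}{\rho_L^2}\le e^{6ML}
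\]
for large $L$, since by \eqref{rho} the integral grows at most polynomially in $L$.

The function $ML-\log|h|$ is harmonic and non-negative on $D(0,2R)$, and is at most $2ML$ at the origin. By Harnack's inequality it is at most $6ML$ on $D(0,R)$. So $|h|\ge e^{-5ML}$ there, and we take $h_L=h/\|h\|_L$.
\end{proof}

We shall use \v Sid\'ak's inequality \cite{Sid}: if $X_1,\dots,X_n$ are centred, jointly Gaussian real random variables and $t_1,\dots,t_n>0$, then
\[
\Pro\big[|X_i|\le t_i\text{ for all }i\big]\ge\prod_i\Pro\big[|X_i|\le t_i\big].
\]
Letting $n\to\infty$ extends it to sequences.

\begin{proof}[Proof of Theorem~\ref{hole}]
Choose a smooth $\psi\ge0$, not identically zero, with compact support in $U$. Then $\int\psi\,d\mu>0$, whereas $n(\psi,L)=0$ if $n_L(U)=0$. So the upper bound follows from Theorem~\ref{large}.

For the lower bound, apply Lemma~\ref{split} to the function of Lemma~\ref{zerofree}:
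\[
F_L=\sigma ah_L+G,\qquad \sigma\ge\sqrt A,\qquad G(z)=\sum_{n\ge0}b_n\Big(\frac z{4R}\Big)^n .
\]
For large $L$ and $|z|=4R$, independence and \eqref{var} give $\E|G(z)|^2\le\E|F_L(z)|^2\le e^{2ML}$. By Parseval's identity $\E|b_n|^2\le e^{2ML}$ for every $n$. Let $N=\lceil15ML\rceil$, so that $2^{-N}\le e^{-10ML}$, and consider the event
\[
\mathcal A=\big\{|\re b_n|,\ |\im b_n|\le2^{n-N}e^{ML}\text{ for all }n\ge0\big\}.
\]
If $\mathcal A$ occurs and $|a|\ge1$, then for $|z|<R$ and large $L$
\[
|G(z)|\le\sqrt2\,2^{-N}e^{ML}\sum_{n\ge0}2^{-n}\le3e^{-9ML}<\sqrt A\,e^{-8ML}\le|\sigma ah_L(z)|,
\]
so $F_L$ has no zeroes in $U$. As $a$ and $G$ are independent, $\Pro[n_L(U)=0]\ge e^{-1}\Pro[\mathcal A]$.

Let $\xi$ be a standard real Gaussian. We have $\Pro[|\xi|\le t]\ge t/3$ for $0<t\le1$, and $\prod_{j\ge1}\Pro[|\xi|\le2^j]>0$. Therefore \v Sid\'ak's inequality gives
\[
\Pro[\mathcal A]\ge\prod_{n\ge0}\Pro\big[|\xi|\le2^{n-N}\big]^2\gtrsim\prod_{j=0}^N\Big(\frac{2^{-j}}3\Big)^2=2^{-N(N+1)}9^{-N-1}.
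\]
Thus $\Pro[n_L(U)=0]\ge e^{-N^2}\ge e^{-(16M)^2L^2}$ for large $L$.
\end{proof}

\section*{Appendix: The diagonal estimate}

We prove Proposition~\ref{diag} using H\"ormander's theorem \cite[Theorem~4.4.2]{Hor} in the following form. If $\Phi$ is subharmonic on $\C$ and $\int|w|^2e^{-2\Phi}dm<\infty$, then $\dbar v=w$ has a solution with
\[
\int_\C|v|^2e^{-2\Phi}\frac{dm}{(1+|z|^2)^2}\le\int_\C|w|^2e^{-2\Phi}\,dm .
\]

The measures $L\mu$ and $\mu$ have the same doubling constant, and the proposition is invariant under translations and dilations of the plane. So we may assume that $L=1$, that the point in question is $0$, and that $\rho=\rho_1$ satisfies $\rho(0)=1$. Thus $\mu(\D)=1$, where $\D$ is the unit disc, and we must show that
\[
\sup\{|f(0)|:\|f\|_1\le1\}\simeq e^{\phi(0)}.
\]
All constants below depend only on $C_\mu$.

We have $\rho(z)\le1+|z|$. By \eqref{growth},
\[
\Big(\frac{1+|z|}{\rho(z)}\Big)^\gamma\lesssim\mu\big(D(z,1+|z|)\big)\le\mu\big(D(0,2+2|z|)\big)\lesssim(1+|z|)^{1/\gamma},
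\]
so $1/\rho(z)\lesssim(1+|z|)^\beta$ with $\beta=\gamma^{-2}$. Using \eqref{growth} again, choose $R\ge1$ depending only on $C_\mu$ such that $\kappa=\mu(D(0,R))/(2\pi)$ satisfies $\beta+3\le\kappa\lesssim1$. The potential
\[
P(z)=\frac1{2\pi}\int_{D(0,R)}\log|z-\zeta|\,d\mu(\zeta)
\]
satisfies $P(z)=\kappa\log(1+|z|)+O(1)$. This is clear for $|z|\ge2R$. For $|z|\le2R$ it follows from $P(z)\le\kappa\log(3R)$ and from
\[
\int_{D(z,1)}\log\frac1{|z-\zeta|}\,d\mu(\zeta)=\int_0^1\mu(D(z,t))\frac{dt}t\lesssim\mu(D(z,1))\int_0^1t^{\gamma-1}dt\lesssim1 .
\]
Now $\Phi=\phi-P$ is subharmonic on $\C$ and harmonic on $\D$, where we write $\Phi=\re H$ with $H$ holomorphic. Moreover $e^{-2\phi}\simeq e^{-2\Phi}(1+|z|)^{-2\kappa}$.

For any entire $f$, the sub-mean value inequality and the bound $\rho\le2$ on $\D$ give
\[
|f(0)|^2e^{-2\phi(0)}\simeq|f(0)e^{-H(0)}|^2\le\frac1\pi\int_\D|f|^2e^{-2\Phi}\,dm\lesssim\|f\|_1^2 .
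\]
For the converse, fix a smooth function $\chi$ with compact support in $\D$ that equals $1$ near $0$. Let $v$ be H\"ormander's solution for $w=z^{-1}e^H\dbar\chi$, and note that $\int|w|^2e^{-2\Phi}dm$ is an absolute constant. Then $f=\chi e^H-zv$ is entire. Since $v$ is holomorphic near $0$, we have $|f(0)|=e^{\Phi(0)}\simeq e^{\phi(0)}$. Finally, as $2\kappa-2\beta\ge6$,
\[
\|f\|_1^2\lesssim\int_\C|f|^2e^{-2\Phi}\frac{dm}{(1+|z|)^6}\lesssim1+\int_\C|v|^2e^{-2\Phi}\frac{dm}{(1+|z|^2)^2}\lesssim1 .
\]
This proves Proposition~\ref{diag}.

\end{document}
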